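\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{subproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\io}{\iota}
\newcommand{\pd}{\partial}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{Extinction of Shocks and Smoothing of Entropy Solutions to\\
Initial-Boundary Problems for $2\times2$ Hyperbolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
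We study genuinely nonlinear systems of two balance laws on an interval, with
fixed local boundary conditions and initial data of small total variation.
Under a sign condition on the flux, which holds in isentropic gas dynamics, and
for an open set of reflection boundary conditions, we prove that all shocks
disappear in a finite time independent of the data. The entropy solution then
becomes Lipschitz continuous. If one end is nonreflecting, it goes on to gain
any number of derivatives. For a frictionless gas in a tube with dissipative
reflecting ends we obtain a criterion: shocks die out if and only if at least
one reflection coefficient is negative. Perfectly absorbing boundary conditions
do not remove shocks, but a cubic correction of them does.
\end{abstract}

\section{Introduction}

Hyperbolic equations transport the singularities of their data, and quasilinear
ones create singularities even from smooth data. On a bounded interval there is
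a competing effect, because singularities can leave through the boundary. For
linear first-order systems this effect can prevail. It was shown in
\cite{Elt,LavLyu}, and in a general form by Kmit \cite{Kmit}, that solutions
gain any prescribed number of derivatives in finite time if every singularity
is reflected only finitely many times. Later results on stability and on
bounded classical solutions of quasilinear systems \cite{KL,KRT} rest on this
property. That theory does not admit shocks. We ask whether a solution can get
rid of its shocks as well.

In the half-strip $\Pi=\{(x,t):0<x<1,\ t>0\}$ we consider the problem
\begin{gather}
\pd_tu+\pd_xf(u)=g(x,u),\qquad u(x,0)=\varphi(x),\label{eq:1}\\
v_2(0,t)=h_0(v_1(0,t)),\qquad v_1(1,t)=h_1(v_2(1,t)),\label{eq:2}
\end{gather}
where $u$ takes values near $0\in\mathbb R^2$ and $v=(v_1,v_2)$ are Riemann
invariants vanishing at $u=0$. The functions $f,g,h_0,h_1$ are smooth, and
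$g(x,0)=0$, $h_0(0)=h_1(0)=0$. The eigenvalues of $Df$ satisfy
$\la_1<0<\la_2$, and both fields are genuinely nonlinear. Lipschitz solutions
satisfy
\begin{equation}\label{eq:diag}
\pd_tv_i+\la_i(v)\pd_xv_i=\ga_i(x,v),\qquad i=1,2.
\end{equation}
We call $p_i=1/|\la_i|$ the \emph{slowness} and normalize $v$ by
$\pd p_i/\pd v_i=1$ at $0$. This fixes the \emph{reflection coefficients}
\[
k_0=h_0'(0),\qquad k_1=h_1'(0),
\]
and we always assume $|k_0k_1|<1$. With right and left eigenvectors normalized
by $\nabla\la_i\cdot r_i=1$ and $l_i\cdot r_i=1$, put
\[
\kappa_1=l_2\cdot D^2f(r_1,r_1),\qquad \kappa_2=l_1\cdot D^2f(r_2,r_2)
\qquad\text{at }u=0 .
\]
If $\kappa_i>0$, then two merging $i$-shocks emit a rarefaction of the other
family. This is the condition of Smoller and Johnson \cite{SJ}. In isentropic
gas dynamics $\kappa_1=\kappa_2=1$.

The initial function $\varphi$ has small total variation and may have
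infinitely many jumps. No compatibility conditions are imposed. By an entropy
solution we mean a limit of front tracking approximations
(Definition~\ref{def:sol}).

\begin{defn}
A solution is \emph{eventually Lipschitz} if it is Lipschitz continuous on
$\overline\Pi\cap\{t\ge T\}$ for some $T$. Following \cite{Kmit}, we call it
\emph{smoothing} if for each $n$ it is of class $C^n$ on such a set.
\end{defn}

Our main result (Theorem~\ref{thm:main}) says that small entropy solutions are
Lipschitz after a time independent of the data if $\kappa_1>0$, the left end
reflects shocks into rarefactions, and $k_0,k_1$ obey explicit bounds. For
$g=0$ it is enough that $\kappa_1>0$, $-1<k_0<0$ and $-1<k_1\le1$. The right
end may thus be a rigid wall. If $h_1\equiv0$, the solutions are smoothing
(Theorem~\ref{thm:smooth}). The lower order term $g$ need not be small or
dissipative. For gas dynamics we obtain a necessary and sufficient condition
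(Corollary~\ref{cor:crit}).

The outcome differs from the linear one. The boundary conditions
$h_0\equiv h_1\equiv0$, which are the simplest smoothing ones in \cite{Kmit},
let a shock in a gas bounce forever. To remove shocks, a boundary has to
reflect a little, and with the right sign.

We know of no earlier result of this kind for entropy solutions of gas
dynamics. Dissipative boundary conditions are known to give exponential decay
in $BV$ \cite{CEGGP,CDGM}, which does not exclude shocks at any time.
Finite-time stabilization by feedback was proved for Lipschitz solutions in
\cite{PR}. The closest work concerns open-loop control. Bressan and Coclite
\cite{BC} showed that if merging shocks of either family emit shocks, then some
small solutions keep a dense set of shocks whatever is done at the boundary.
Glass \cite{Glass} used the opposite sign in isentropic gas dynamics to
construct controls steering small $BV$ data to constant states. For recent
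work on controllability see \cite{New1,New2}. The idea that the sign of
$\kappa_i$ matters comes from \cite{SJ,BC,Glass}. A control, however, is
designed for the solution at hand, whereas (\ref{eq:2}) is local, autonomous,
and the same for all solutions.

The main difficulty is a feedback loop between the two families. Merging
2-shocks can emit centered 1-rarefactions, whose slopes are arbitrarily large.
When such a wave is reflected, or absorbed by a 1-shock, it produces a steep
2-compression, which may focus into new 2-shocks. We break the loop in a wedge
that opens slowly from the left end. There the steepness of 1-rarefactions is
controlled by the 2-shocks, and conversely, and the two scale-invariant
estimates close with a factor less than one. The key step (Claim~\ref{cl:2})
is that the sum of the cubes of the strengths of 1-shocks is almost
nondecreasing along the flow. A second wedge, opening from the right end,
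removes the 1-shocks. The use of approximate characteristics and of the
spreading of rarefactions goes back to \cite{GL,BCo}; see also \cite{Daf}.

Our results are limited to two equations and to small total variation. We do
not know whether the bounds on $k_0,k_1$ in condition $(\io\io)$ below are
necessary.

\section{Initial data of bounded variation}\label{sec:bv}

Throughout, $\{i,j\}=\{1,2\}$, $y_\pm=\max\{\pm y,0\}$, and
$\|v\|=\sup|v|+\mathrm{TV}(v)$. Set
\[
\tau_i=p_i(0),\quad L=\max_{i,x}\Bigl|\frac{\pd\ga_i}{\pd v_i}(x,0)\Bigr|,\quad
E_i=\exp(L\tau_i),\quad E=E_1E_2 .
\]
Note that $E=1$ if $g=0$.

A wave passing a fixed abscissa separates an earlier state $v^-$ from a later
state $v^+$. For an $i$-wave of strength $\si$ we have
\begin{equation}\label{eq:wave}
v_i^+=v_i^-+\si,\qquad v_j^+=v_j^-+G_i(v^-,\si).
\end{equation}
If $\si\ge0$, the wave is a rarefaction and $G_i=0$. If $\si<0$, it is a shock
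and $G_i=c_i(v^-,\si)|\si|^3$ with $c_i$ smooth. Moreover,
\begin{equation}\label{eq:c}
c_i(0,0)=\frac{\kappa_i\la_i^6}{12\la_j^2(\la_2-\la_1)^2}.
\end{equation}
Indeed, along the integral curve of $r_i$ the Rankine--Hugoniot defect has
$l_j$-component $\frac{s^3}{12}\,l_j\cdot Dr_i\,r_i+O(s^4)$, and
$(\la_i-\la_j)\,l_j\cdot Dr_i\,r_i=\kappa_i$. So the shock curve deviates from
this curve by $\kappa_is^3r_j/(12(\la_2-\la_1)^2)+O(s^4)$. It remains to use
$\nabla v_1=l_1/\la_1^2$ and $\nabla v_2=-l_2/\la_2^2$ at $0$.

We use front tracking for two equations \cite{DiP,BJ}, combined with operator
splitting. Let $1/\eps\in\mathbb N$ and start from piecewise constant data.
\begin{itemize}
\item Every Riemann problem, interior or boundary, is solved exactly. A
rarefaction of strength at most $2\eps$ is replaced by one front. A stronger
one is split into fronts of strengths at most $\eps$.
\item The slowness $|dt/dx|$ of an $i$-front lies strictly between $p_i(v^-)$
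and $p_i(v^+)$. For a shock it is within $\eps$ of the Rankine--Hugoniot value.
\item A new Riemann problem is solved when two fronts meet (an
\emph{interaction}) or a front reaches the boundary (a \emph{reflection}).
\item At times $t\in\eps\mathbb N$ (\emph{source steps}) we replace $v$ by
$v+\eps\ga(\eps\lfloor x/\eps\rfloor,v)$ and solve all Riemann problems anew.
\end{itemize}
The slownesses range over open intervals, and we choose them generically. Then
each interaction is interior and involves two fronts, no interaction or
reflection occurs at a source step, and no front arrives at a point of
$(\eps\mathbb Z)^2$. Two rarefaction fronts of one family never meet.

At an interior point $Q$, let $\si_i^\inn$ and $G_i^\inn$ be the sums of $\si$
and $G_i$ over the incoming $i$-fronts, and let $\si_i^\out$ and $G_i^\out$
refer to the outgoing $i$-wave. Away from source steps, (\ref{eq:wave}) gives
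\begin{equation}\label{eq:bal}
\si_i^\out-\si_i^\inn=G_j^\out-G_j^\inn .
\end{equation}
At an interaction of fronts $\si',\si''$ this quantity is $O(|\si'\si''|)$ by
Glimm's estimate. At a source step a front $\si$ becomes $\si(1+O(\eps))$ and
emits a wave of strength $O(\eps|\si|)$. A grid point emits
$O(\eps^2\sup|v|)$, and each end emits $O(\eps\sup|v|)$. By the
\emph{production} at $Q$ we mean $\sum_i|\si_i^\out-\si_i^\inn|$ for interior
$Q$, and the absolute value of the outgoing strength for boundary $Q$.

\begin{lemma}\label{lem:ex}
For every $T<\infty$ and all sufficiently small $\|\varphi\|$, the
approximations $v^\eps$ exist on $[0,T]$, have finitely many fronts, and
satisfy $\|v^\eps(\cdot,t)\|\le C_T\|\varphi\|$. If $g=0$, one can take
$T=\infty$. As long as $\|v^\eps(\cdot,t)\|\le\de$ with $\de$ small, the total
production in a time interval of bounded length is $O(\de)$.
\end{lemma}

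\begin{proof}
Choose weights $q_1,q_2>0$ with $q_2|k_0|<q_1$ and $q_1|k_1|<q_2$. Let $V$ be
the sum of $q_i|\si|$ over all fronts, $i$ being the family. Since
$|k_0k_1|<1$, we have $\|v^\eps\|\le CV$. Add to $V$ a large multiple of
Glimm's interaction potential. While $V$ is small, the resulting functional
decreases by at least $c|\si'\si''|$ at an interaction and by at least $c|\si|$
at a reflection. It increases by at most $C\eps V$ at a source step, and not at
all if $g=0$. This gives all the bounds.

The sum of $(\si-\eps)_+$ over all fronts drops by at least $\eps$ at a
splitting. Otherwise it grows by at most the production, because at most one
rarefaction of each family enters a point. Hence splittings do not accumulate.
Suppose that interactions or reflections first accumulate at a time $t^*$.
Shortly before $t^*$ the number of fronts is nonincreasing, hence eventually
constant. Numbering the fronts from left to right gives finitely many Lipschitz
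lines. Among the lines that undergo infinitely many events, take all that
converge to one point $(x^*,t^*)$. If $x^*>0$, the leftmost of them is
eventually a 1-front and so stays to the right of $x^*$. If $x^*<1$, the
rightmost is eventually a 2-front and stays to the left of $x^*$. This is
impossible for every $x^*\in[0,1]$.
\end{proof}

By the standard compactness and consistency arguments \cite{Bre,Ama,CG}, a
subsequence of $v^\eps$ converges in $L^1_{loc}$ to an entropy admissible weak
solution of (\ref{eq:1}) whose traces satisfy (\ref{eq:2}).

\begin{defn}\label{def:sol}
Any such limit is called an \emph{entropy solution}. It is \emph{$\de$-small}
on $[0,T)$, where $T\le\infty$, if the approximations satisfy
$\|v^\eps(\cdot,t)\|\le\de$ for $t<T$.
\end{defn}

For uniqueness and stability of front tracking solutions see \cite{AC,CG}. We
do not need these, since our results hold for every limit.

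\begin{defn}
The end $x=0$ \emph{inverts} the 1-shock with earlier state $(y,h_0(y))$ and
strength $\si<0$ if
\begin{equation}\label{eq:inv}
h_0(y+\si)-h_0(y)\ge G_1\bigl((y,h_0(y)),\si\bigr).
\end{equation}
Inversion of 2-shocks at $x=1$ is defined symmetrically. A shock is
\emph{small} if $|y|+|\si|$ is small.
\end{defn}

The reflected strength $\si'$ solves
$\si'=h_0(y+\si+G_2)-h_0(y)-G_1$, where $G_2=O(|\si'|^3)$ vanishes for
$\si'\ge0$. Thus (\ref{eq:inv}) holds exactly when the reflected wave is not a
shock. Our results use the following two conditions.

\medskip
$(\io)$ \ $\kappa_1>0$, and the end $x=0$ inverts all sufficiently small shocks.

\smallskip
$(\io\io)$ \ $E|k_0|<1$, \ $Ek_1>-1$, \ and $E^2|k_0|k_1^2<1$.
\medskip

The second half of $(\io)$ holds if $k_0<0$ and fails if $k_0>0$. The
substitution $x\mapsto1-x$ interchanges the two ends and the two families.

\begin{theorem}\label{thm:main}\mbox{}
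\begin{itemize}
\item {\rm Sufficiency.} Assume $(\io)$ and $(\io\io)$. There are
$\de,T_*,C>0$, depending only on $f,g,h_0,h_1$, such that every entropy
solution that is $\de$-small on $[0,T)$, $T_*<T\le\infty$, is Lipschitz
continuous with constant $C$ on $[0,1]\times[T_*,T)$.
\item {\rm Necessity.} Let $g=0$. If all sufficiently small entropy solutions
are eventually Lipschitz, then at least one end inverts some arbitrarily small
shocks.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:crit}
Let $g=0$, $\kappa_1,\kappa_2>0$, and $k_0,k_1\in(-1,1]\setminus\{0\}$. All
sufficiently small entropy solutions are eventually Lipschitz if and only if
$\min\{k_0,k_1\}<0$.
\end{corollary}

The proof of the theorem needs three lemmas. Fix a $\de$-small approximation
$v=v^\eps$ with $\eps\le\de^2$. Constants denoted by $C$ or implied in
$O(\cdot)$ do not depend on $\de$, $\eps$, or $T$.

Let $\omega_j(Q)$ be the sum of $|\si|$ over the $j$-fronts entering or leaving
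$Q$. Consider a polygonal curve of bounded duration that is vertical or moves
in the direction of the $i$-th family. The $j$-fronts reach it from one side
only. Their total strength on that side decreases with each arrival and
increases only by production. Hence, by Lemma~\ref{lem:ex},
\begin{equation}\label{eq:flux}
\sum\nolimits_{Q}\omega_j(Q)\le C\de\qquad\text{along any such curve.}
\end{equation}

\begin{defn}
An \emph{$i$-path} is a polygonal line $t=a(x)$ carrying a piecewise constant
state $\hat v$. Each piece is of one of two kinds. Either it is an
$i$-characteristic in a region where $v$ is constant, and $\hat v=v$. Or it
lies on an $i$-rarefaction front, and $\hat v$ lies on the segment
$[v^-,v^+]$.
\end{defn}

\begin{lemma}\label{lem:path}
No $i$-shock leaves a point at which a piece of an $i$-path begins. Every piece
can be continued backward in time up to $\pd\Pi$ so that, between any two
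points of the path, the increment of $\hat v_i$ equals
\begin{equation}\label{eq:path}
\int\ga_i(x,\hat v)\,dt+\sum\nolimits_QJ_Q+O(\eps).
\end{equation}
Here $\min\{G_j^\inn,G_j^\out\}\le J_Q\le G_j^\out$ at each point $Q$ of the
path, and $\sum_Q(G_j^\inn-J_Q)_+\le C\eps$.
\end{lemma}

\begin{proof}
The first statement holds because the $i$-characteristics on both sides of an
$i$-shock run into it.

Let a piece with value $y=\hat v_i$ begin at an interior point $Q$. Let $v^0$
be the state directly below $Q$, and let $v^{(n)}$ be the state following the
incoming $n$-fronts. Let $\zeta^{(n)}$ be the increment of $v^{(n)}_i$ at a
source step, and zero at other times. The outgoing $i$-wave is not a shock, so
\[
v_i^0+G_j^\inn+\zeta^{(j)}\le y\le v_i^{(i)}+\zeta^{(i)}+G_j^\out .
\]
Put $y^*=\max\{v_i^0,\ y-G_j^\out-\zeta^{(i)}\}$. If $y^*>v_i^0$, then
$y^*\le v_i^{(i)}$. So some incoming $i$-rarefaction contains the value $y^*$,
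and we continue along it with this value. If $y^*=v_i^0$, we continue with the
state $v^0$: along the first incoming $i$-front if that is a rarefaction, and
along the characteristic otherwise. Between consecutive events the path
crosses each $j$-front at most once and joins an $i$-front at most once. Hence
it has finitely many pieces. The jump $y-y^*$ lies between
$\min\{G_j^\inn+\zeta^{(j)},G_j^\out+\zeta^{(i)}\}$ and $G_j^\out+\zeta^{(i)}$.

Away from source steps put $J_Q=y-y^*$. If $G_j^\inn>G_j^\out$, then
$\si_i^\inn>0$ by (\ref{eq:bal}), so $Q$ is an interaction involving an
$i$-rarefaction. If the other front belongs to the $j$-th family, Glimm's
estimate gives $G_j^\inn-G_j^\out\le C\eps\,\omega_j(Q)$. If it is an
$i$-shock, the same bound holds because $G_j^\inn=0$ and $|\si_j^\out|\le C\eps$.

At a source step put $J_Q=G_j^\out$. No $i$-shock enters $Q$, since it would
survive the step. So all states at $Q$ differ by $O(\eps+\omega_j(Q))$. Both
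$G_j^\inn-G_j^\out$ and $y-y^*-J_Q-\eps\ga_i(x,\hat v)$ are therefore
$O(\eps^2+\eps\,\omega_j(Q))$. By (\ref{eq:flux}), all these errors add up to
$O(\eps)$.

Finally, (\ref{eq:bal}) with $G_i^\out=0$ shows that the whole vector $\hat v$
jumps by $O(\omega_j(Q))$, plus $O(\eps)$ at source steps. Thus $\hat v$ has
bounded variation, and the sum of $\eps\ga_i$ over the source steps differs
from the integral in (\ref{eq:path}) by $O(\eps)$.
\end{proof}

All paths below are constructed in this way. Consider two $i$-paths $a<b$ over
an $x$-interval of length $S$, parametrized by the distance $s\in[0,S]$ in the
direction of propagation. Put
\[
\ell=b-a,\qquad \bar\ell=\max\ell,\qquad D=\hat v_i|_b-\hat v_i|_a .
\]
We always have $\bar\ell\le1$. Let $\Gamma(s)$ be the sum of $|G_i|$ over the
$i$-shocks crossing the vertical segment between the paths. When two paths are
continued backward, we stop as soon as they meet. In that case $D(0)$ is
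nonnegative and at most the strength of the $i$-rarefaction leaving their
common point.

Let $\theta\in[\eps/\de,8\de]$ be a parameter and put
\[
e=\de\theta .
\]
Call a shock \emph{weak} if $|\si|\le\theta$ and \emph{strong} otherwise. We
have $\eps\le e$ and $\theta^3\le Ce$. By (\ref{eq:flux}), the sum of $|G|$
over the weak shocks crossing a path or a vertical segment is $O(e)$. By
(\ref{eq:bal}),
\begin{equation}\label{eq:fan}
\si_i^\out\le Ce\quad\text{at interior points where all $j$-shocks are weak.}
\end{equation}

\begin{lemma}\label{lem:two}
Put $R=\de\bar\ell+\int\Gamma\,ds+\eps S$. There is a function $\mu$ with
$|\mu|\le L\tau_i+C\de$ such that, for $s'<s''$,
\begin{align}
\ell(s'')-\ell(s')&=\int_{s'}^{s''}(1+O(\de))D\,ds+O(R),\label{eq:l}\\
D(s'')-D(s')&=\int_{s'}^{s''}\mu D\,ds+\sum_{Q\in b}J_Q-\sum_{Q\in a}J_Q+O(R+\eps),
\label{eq:D}
\end{align}
the sums being taken over the same interval. Moreover, the following is true.

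{\rm(a)} Suppose that the $j$-shocks on the paths are weak, $D(S)\ge0$, and
$\Gamma\le C\de^2(\ell/S+D_-)+Ce$. Then
\begin{gather*}
D(S)\le(E_i+C\de)D(0)_++C(\de\ell(S)+e),\\
\ell(0)+\frac{SD(S)}{E_i+C\de}\le(1+C\de)\ell(S)+CeS .
\end{gather*}

{\rm(b)} Suppose that the $i$-shocks between the paths are weak, and put
$N=\sup D_-$. Then
\[
\ell(s)\le(1+C\de)\bigl[\ell(S)+(N+Ce)(S-s)\bigr].
\]
If the $j$-shocks on the paths are weak too, then
$N\le(E_i+C\de)D(0)_-+C(\de\ell(S)+e)$.
\end{lemma}

\begin{proof}
Let $Z=\bigl|\hat v_j|_b-\hat v_j|_a\bigr|$, and let $Y(s)$ be the sum of
$|\si|$ over the $j$-fronts crossing the vertical segment. Then
$Z\le Y+\Gamma+C(\de\ell+\eps)$, the last term accounting for source steps.
Along a $j$-front the quantity $t-a(x)$ changes at a rate bounded away from
zero. Applying (\ref{eq:flux}) to the curves $a+\vartheta$ and integrating over
$0\le\vartheta\le\bar\ell$, we get $\int Y\,ds\le C\de\bar\ell$. Hence
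$\int Z\,ds\le CR$. On each path $dt/ds=p_i(\hat v)+O(\eps)$. Now (\ref{eq:l})
follows from $\pd p_i/\pd v_i=1+O(\de)$, and (\ref{eq:D}) follows from
(\ref{eq:path}) and $|\pd(\ga_ip_i)/\pd v_i|\le L\tau_i+C\de$.

If the $j$-shocks on the paths are weak, the sums in (\ref{eq:D}) are $O(e)$,
and
\begin{equation}\label{eq:voc}
D(s'')=D(s')\exp\int_{s'}^{s''}\mu\,ds+O(R+e)\qquad\text{for all }s',s''.
\end{equation}

(a) By (\ref{eq:voc}), $D(s)\ge D(S)/(E_i+C\de)-C(R+e)$. In particular
$D_-\le C(R+e)$, and the assumption on $\Gamma$ gives
$R\le C\de\bar\ell+C\de^2R+CeS$. So $R\le C(\de\bar\ell+eS)$. By (\ref{eq:l}),
\[
\ell(s)+\frac{(S-s)D(S)}{E_i+C\de}\le\ell(S)+C(\de\bar\ell+eS).
\]
Thus $\bar\ell\le(1+C\de)\ell(S)+CeS$, and both inequalities follow.

(b) Here $\Gamma\le Ce$. Apply (\ref{eq:l}) to the restrictions of the paths to
$[s,S]$, and absorb the term $C\de\max_{[s,S]}\ell$. This gives the first
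inequality. The second follows from it and (\ref{eq:voc}), after absorbing
$C\de N$.
\end{proof}

For a 1-shock $\al$ we write $\si_\al$ for its strength, $G_\al$ for its value
of $G_1$, $y_\al^\pm$ for $v_1^\pm$, and $w_\al$ for $v_2^-$. The next lemma is
a stable form of the fact that merging 1-shocks emit a rarefaction.

\begin{lemma}\label{lem:sup}
Let $\kappa_1>0$ and $\eta,W\ge0$. Let $\be,\al_1,\dots,\al_q$ be 1-shocks with
states of size $O(\de)$. Suppose that, for all $r$ and all $r'>r$,
\begin{equation}\label{eq:nest}
y_{\al_r}^-\le y_\be^-+\eta,\qquad y_{\al_r}^+\ge y_\be^+-\eta,\qquad
y_{\al_{r'}}^-\le y_{\al_r}^++\eta,
\end{equation}
and $|w_{\al_r}-w_\be|\le W+\sum_{n<r}G_{\al_n}$. Then
\[
\sum\nolimits_rG_{\al_r}\le G_\be+C|\si_\be|^3W+C\eta\sum\nolimits_r\si_{\al_r}^2 .
\]
\end{lemma}

\begin{proof}
Shorten each interval $[y_{\al_r}^+,y_{\al_r}^-]$ by $\eta$ at both ends, and
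discard those that disappear. This changes $G_{\al_r}$ by
$O(\eta\si_{\al_r}^2)$. The new intervals do not overlap and lie in
$[y_\be^+,y_\be^-]$. Let $s_r$ be their lengths, $s_*$ the largest of these,
$s=|\si_\be|$, and $z=s-s_*$. The sum of the other cubes $s_r^3$ is at most
$s_*^2z$, so
\[
s^3-\sum\nolimits_rs_r^3\ge s^2z .
\]
Now replace the coefficient $c_1$ of each shortened shock by that of $\be$.
For the shocks other than the largest, the total error is $O(\de s^2z)$. For
the largest, the arguments of $c_1$ change by
$O(z+W+\eta\sum_r\si_{\al_r}^2)$, and the error is $s^3$ times this. Since
$c_1(0,0)>0$ and $s=O(\de)$, the gain $c_1s^2z$ absorbs all terms containing
$z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sufficiency.} We choose a small $\nu>0$ first and then $\de$. From now on
$C$ may depend on $\nu$. The symbol $o(1)$ denotes a quantity bounded by
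$C_0\sqrt\nu+C\de$, with $C_0$ independent of $\nu$. Put
\[
\psi(t)=\min\{\nu t,1\},\qquad T_0=2\tau_1+\tau_2+3,\qquad T_1=T_0+1/\nu,
\]
\[
d_1=\psi(t)-x,\qquad d_2=\psi(t-T_1)-(1-x),\qquad
\Omega_i=\Pi\cap\{d_i>0,\ t<T\}.
\]
An $i$-path crosses the interval in time less than $\tau_i+1$. A backward
$j$-path starting in $\Omega_i$ remains there until it reaches an end of the
interval. Let $m_i$ be the supremum of $|\si|$ over the $j$-shocks meeting
$\Omega_i$. With $K_i=(1+\sqrt\nu)E_i$, let
\[
M_i=\sup\Bigl\{v_i(x,t'')-v_i(x,t')-K_i\frac{t''-t'}{d_i(x,t')}\Bigr\},
\]
the supremum being over continuity points $(x,t'),(x,t'')\in\Omega_i$ with
$t'\le t''$. The resulting bound for $v_i$ extends to one-sided limits,
including those on the boundary. Clearly $m_i\le\de$ and $0\le M_i\le2\de$. We
will show that these four numbers are $O(\eps)$.

\begin{claim}\label{cl:1}
Let $\theta\ge\max\{4M_i,m_i\}$. For two $i$-paths in $\Omega_i$,
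\begin{equation}\label{eq:Gam}
\Gamma\le C\de^2(\ell/d_i+D_-)+Ce,
\end{equation}
where $d_i$ is evaluated on the earlier path. Furthermore, $M_i\le Ce$.
\end{claim}

\begin{subproof}
Suppose that $n\ge1$ strong $i$-shocks, with total absolute strength $\Sigma$,
cross the vertical segment between the paths. Applying the definition of $M_i$
to the $n+1$ remaining pieces, we get
\[
D\le K_i\ell/d_i+(n+1)M_i-\Sigma+C\eps .
\]
Since $(n+1)M_i\le n\theta/2\le\Sigma/2$, this gives
$\Sigma\le2(K_i\ell/d_i+D_-)+C\eps$. Strong shocks contribute at most
$C\de^2\Sigma$ to $\Gamma$, and weak ones contribute $O(e)$. This proves
(\ref{eq:Gam}).

Take two points as in the definition of $M_i$. Let $\ell_0=t''-t'$,
$d_0=d_i(x,t')$, and let $D_0$ be the increment of $v_i$. We may assume
$D_0>K_i\ell_0/d_0$, so that $\ell_0=O(\de)$. Continue $i$-paths backward from
both points over the distance $(1-(\tau_i+2)\nu)d_0$, or until they meet. On
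them $d_i\ge\nu d_0$, so Lemma~\ref{lem:two}(a) applies by (\ref{eq:Gam}). If
the paths meet, its first inequality and (\ref{eq:fan}) give
$D_0\le C(\de\ell_0+e)$. Otherwise its second inequality gives
\[
D_0\le\frac{E_i+C\de}{1-(\tau_i+2)\nu}\,\frac{\ell_0}{d_0}+Ce .
\]
In both cases $D_0\le K_i\ell_0/d_0+Ce$.
\end{subproof}

\begin{claim}\label{cl:2}
Let $\theta\ge\max\{4M_1,m_1\}$. Let $a<b$ be 2-paths in $\Omega_1$ that start
from a common point or from the end $x=0$. Suppose that $\bar\ell\le H\le C\de$,
and that $\ell\le Hd_1$ at every point of $a$ from which a strong 1-shock
leaves. Then
\[
\sup D_-\le(|k_0|E_2+C\de)\Delta_++C(\de H+e).
\]
Here $\Delta=y''-y'$, with $y'=v_1(0,a(0)+)$ and $y''=v_1(0,b(0)-)$, if the
paths start from different points of $x=0$. Otherwise $\Delta=0$.
\end{claim}

\begin{subproof}
Let $A$ and $B$ be the values of $\hat v_2$ on $a$ and $b$. By $(\io)$ we have
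$G_1\ge0$. So every nonzero $J_Q$ on $a$ belongs to a 1-shock $\al$ leaving
$a$, say at the abscissa $x_\al$. We denote it by $J_\al$, and
$0\le J_\al\le G_\al$. We must show that these jumps of $A$ are nearly
compensated by jumps of $B$ or by the boundary condition.

\emph{Step 1: trajectories.} Follow a strong $\al$ forward as long as it is
continued by a 1-shock. This \emph{trajectory} ends in one of three ways. It
arrives at $b$ as a shock $\be$, and we write $\al\to\be$. Or it reaches $x=0$
strictly between the paths, and we write $\al\to0$. Or it is cancelled between
the paths. Trajectories may merge but do not cross. Since they move to the left
while $a$ and $b$ move to the right, each stays within distance $C\ell(x_\al)$
of its origin.

Put $\eta=C(H+e)$ with $C$ large. If $\be$ is the last shock on the trajectory
of $\al$, then
\begin{equation}\label{eq:T12}
y_\al^-\le y_\be^-+\eta,\qquad y_\al^+\ge y_\be^+-\eta .
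\end{equation}
To see this, continue 1-paths backward from both sides of $\be$ to an abscissa
just to the left of $x_\al$. They stay within distance $C\ell(x_\al)\le C\de d_1$
of the origin of $\al$, hence in a part of $\Omega_1$ where $d_1$ varies by a
bounded factor. By (\ref{eq:path}), their values change by $O(\de H+e)$. By
Lemma~\ref{lem:path} they cannot meet the trajectory, so one arrives before
$\al$ and the other after it. The definition of $M_1$ and Claim~\ref{cl:1} now
give (\ref{eq:T12}), because $\ell(x_\al)/d_1\le H$.

If $\al\to0$, the same argument, started at $(0,a(0)+)$ and $(0,b(0)-)$, gives
(\ref{eq:T12}) with $y',y''$ in place of $y_\be^-,y_\be^+$. Next, suppose that
$\al$ and $\al'$ have the same destination $\be$ or $0$, and $x_\al<x_{\al'}$.
Then $x_{\al'}-x_\al\le C\ell(x_{\al'})$. The backward 1-path from the later
side of $\al$, started near its origin, arrives at $x_{\al'}$ before $\al'$.
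Hence $y_{\al'}^-\le y_\al^++\eta$. Thus (\ref{eq:nest}) holds for the shocks
with a common destination.

Call $\al$ \emph{idle} if it is weak or its trajectory is cancelled. By
(\ref{eq:bal}), a cancelled trajectory ends with a shock of strength $O(e)$, so
$|\si_\al|\le C\eta$ by (\ref{eq:T12}). By (\ref{eq:flux}), the sum of $J_\al$
over all idle shocks is $O(\de H+e)$.

\emph{Step 2: comparison of the jumps.} Let $A^*$ be obtained from $A$ by moving
each non-idle jump $J_\al$ to the abscissa where the trajectory of $\al$ ends.
Put $D^*=B-A^*$. Then
\[
D^*\le D,\qquad \int(D-D^*)\,dx\le C\de H .
\]
If the paths start from different boundary points, we include the jumps with
$\al\to0$ in the initial value of $A^*$. In that case we also let $B$ start
from $h_0(y'')$ and jump to $B(0+)$ at $x=0$. By (\ref{eq:wave}), this jump is
at least $G_1^\inn-C\eps$, as at the other points of $b$.

Where a 1-shock $\be$ arrives at $b$, we let $D^*$ first make the jump
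$G_\be-\sum_{\al\to\be}J_\al$ and then the rest of its jump. If two shocks
arrive together, we take them in their order. Let $D^*_\be$, $A^*_\be$, $B_\be$
be the values just before the jump assigned to $\be$.

All 2-fronts here have strength $O(\theta)$. Hence $w_\be=B_\be+O(\theta)$ and
$w_\al=A(x_\al-)+O(\theta)$. Let $\al\to\be$. Between the abscissa of $\be$ and
$x_\al$, the function $A$ changes by $O(\de H+\eps)$ plus its jumps $J_{\al'}$.
Since trajectories do not cross, each such $\al'$ is idle, or is already
counted in $A_\be^*$, or satisfies $\al'\to\be$. Conversely, every shock
counted in $A_\be^*$ precedes $\al$. Therefore
\[
|w_\al-w_\be|\le|D^*_\be|+C(\theta+H)+\sum_{\al'\to\be,\ x_{\al'}<x_\al}G_{\al'} .
\]
Apply Lemma~\ref{lem:sup} to each $\be$, and sum the errors using
(\ref{eq:flux}). Also $R\le C(\de H+e)$, because the 2-shocks are weak. So
(\ref{eq:D}) and Lemma~\ref{lem:path} show that, between any two of its
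positions, the increment of $D^*$ is at least
\begin{equation}\label{eq:key}
\int\mu D^*\,dx-C\sum\nolimits_\be|\si_\be|^3|D^*_\be|-C(\de H+e),
\end{equation}
where the sum is over the shocks $\be$ between these positions.

\emph{Step 3: the initial value $D_0^*$ of $D^*$.} If the paths start from a
common point, then $D_0^*\ge0$. Otherwise $A(0+)=h_0(y')-\zeta$ with
$\zeta\ge0$, because no 2-shock leaves the initial point of $a$. Thus
\[
D_0^*=h_0(y'')-h_0(y')+\zeta-\sum\nolimits_{\al\to0}J_\al .
\]
If $\Delta\ge0$, then $|\si_\al|\le2\eta$ for all $\al\to0$, and the last sum is
$O(\de H+e)$. If $\Delta<0$, let $\be$ be the 1-shock with earlier state
$(y',h_0(y'))$ and strength $\Delta$. As in Step~2, Lemma~\ref{lem:sup} applies
with $W=\zeta+C(\theta+H)$. Together with (\ref{eq:inv}) it gives
\[
\sum\nolimits_{\al\to0}J_\al\le h_0(y'')-h_0(y')+C\de^3\zeta+C(\de H+e).
\]
In all cases
\begin{equation}\label{eq:init}
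(D_0^*)_-\le(|k_0|+C\de)\Delta_++C(\de H+e).
\end{equation}

\emph{Step 4: conclusion.} Let $N^*=\sup D^*_-$. Given a position at which
$D^*<0$, apply (\ref{eq:key}) from the last preceding position at which
$D^*\ge0$, or from the initial position if there is none. If the first term of
the sum has $D^*_\be\ge0$, it is absorbed by the starting value $D_\be^*$. In
all other terms $|D^*_\be|\le N^*$. Hence
\[
D^*_-(x)\le(D_0^*)_-+(L\tau_2+C\de)\int^xD^*_-\,dx+C\de^3N^*+C(\de H+e).
\]
Gronwall's lemma, (\ref{eq:init}) and $D^*\le D$ complete the proof.
\end{subproof}

\begin{claim}\label{cl:3}
$M_1+m_1\le C\eps$.
\end{claim}

\begin{subproof}
Take $\theta=\max\{4M_1,m_1,\eps/\de\}$. Let $(x_0,t_0)\in\Omega_1$ be a generic
point of a 2-shock of strength $\si$. Continue 2-paths backward from its two
sides, and put $N=\sup D_-$. Then $|\si|\le N\le2\de$. Lemma~\ref{lem:two}(b)
and the definition of $d_1$ give
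\[
\ell(x)\le(1+C\de)(N+Ce)(x_0-x),\qquad d_1(x,a(x))\ge(1-o(1))(x_0-x).
\]
So Claim~\ref{cl:2} applies with $H=C(N+e)$. By Claim~\ref{cl:1},
$\Delta_+\le(E_1+o(1))N+Ce$. Therefore
\[
N\le(|k_0|E+o(1))N+Ce ,
\]
and $N\le Ce$ by $(\io\io)$. We have shown that $M_1+m_1\le C\de\theta$. For
small $\de$ this forces $\theta=\eps/\de$, that is, $e=\eps$.
\end{subproof}

For $t>1/\nu$ the set $\Omega_1$ fills the strip, $d_1=1-x$, and all 2-fronts
have strength $O(\eps)$. Hence so do all waves leaving the end $x=1$.

\begin{claim}\label{cl:4}
$M_2+m_2\le C\eps$. Moreover, let $(x_0,t_0)\in\Omega_2$, $X=\psi(t_0-T_1)$, and
$0\le\ell_0\le\de X$. Then
\begin{equation}\label{eq:low}
v_1(x_0,t_0+\ell_0)-v_1(x_0,t_0)\ge-C(\ell_0/X+\eps).
\end{equation}
\end{claim}

\begin{subproof}
Take $\theta=\max\{4M_2,m_2,\eps/\de\}$. By Claim~\ref{cl:3},
$\theta\ge\max\{4M_1,m_1\}$ as well. By Claim~\ref{cl:1}, $M_2\le Ce$. Put
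$\rho=\ell_0/X+e$. Continue 1-paths backward from the two points in
(\ref{eq:low}). For $\ell_0=0$ we allow these to be the two sides of a 1-shock.
Let $N_1=\sup D_-$ for this pair. It suffices to prove
\begin{equation}\label{eq:goal}
N_1\le C\rho .
\end{equation}
Indeed, (\ref{eq:goal}) with $\ell_0=0$ gives $m_2\le Ce$. Then $e=\eps$ as
before, and (\ref{eq:low}) follows. All paths used below lie in $t>1/\nu$, by
the choice of $T_0$.

The two paths lie in $\Omega_2$, where all shocks are weak. If they meet,
Lemma~\ref{lem:two}(b) gives (\ref{eq:goal}). Otherwise they start from $x=1$
at times $t'<t''$. Since $1-x_0\le X$, the same lemma gives
\begin{equation}\label{eq:leg1}
\ell_1:=t''-t'\le(1+C\de)XN_1+CX\rho,\qquad
N_1\le(E_1+C\de)D(0)_-+C\rho .
\end{equation}
Let $\Delta'=v_2(1,t'')-v_2(1,t')$. By (\ref{eq:2}),
$D(0)=(k_1+O(\de))\Delta'+O(\eps)$.

\emph{Case $\Delta'\ge0$.} We have $d_2(1,t')\ge(1-o(1))X$. So $M_2\le Ce$ gives
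$\Delta'\le(E_2+o(1))\ell_1/X+Ce$. By (\ref{eq:leg1}),
\[
N_1\le\bigl((k_1)_-E+o(1)\bigr)N_1+C\rho ,
\]
and (\ref{eq:goal}) follows from $Ek_1>-1$.

\emph{Case $\Delta'<0$.} Continue 2-paths backward from $(1,t')$ and $(1,t'')$.
Let $N_2=\sup D_-$ for this pair, so that $|\Delta'|\le N_2$. By
(\ref{eq:leg1}),
\begin{equation}\label{eq:N12}
N_1\le\bigl((k_1)_+E_1+C\de\bigr)N_2+C\rho .
\end{equation}
By Lemma~\ref{lem:two}(b), the gap of the new pair is at most
$(1+C\de)[\ell_1+(N_2+Ce)(1-x)]$. For $1-x<X/2$ these paths lie in $\Omega_2$
and meet no strong 1-shock. Hence Claim~\ref{cl:2} applies with
$H=C(N_2+\rho)$, and
\begin{equation}\label{eq:N2}
N_2\le(|k_0|E_2+C\de)\Delta_++C\rho .
\end{equation}
We may assume that $\Delta>0$. The gap $\ell_2$ at $x=0$ then satisfies
\begin{equation}\label{eq:l2}
\ell_2\le\bigl(1+(k_1)_+E_1X+C\de\bigr)N_2+C\rho .
\end{equation}
If $k_1\le0$ or $X\le\sqrt\nu$, we use $\Delta\le K_1\ell_2+C\eps$. This gives
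$N_2\le(|k_0|E+o(1))N_2+C\rho$, and (\ref{eq:goal}) follows.

Let now $k_1>0$ and $X>\sqrt\nu$. We claim that
\begin{equation}\label{eq:imp}
\Delta\le\frac{E_1+o(1)}{1+X/(k_1E_2)}\,\ell_2+Ce .
\end{equation}
Continue 1-paths backward from the two points of $x=0$ that define $\Delta$.
At the times involved, the width of $\Omega_2$ is at least
$X-\nu T_0=(1-o(1))X$. For $1-x<\sqrt\nu/2$ the shocks between these paths are
thus weak, and for the other $x$ we have (\ref{eq:Gam}) with
$d_1\ge\sqrt\nu/2$. So Lemma~\ref{lem:two}(a) applies. If the paths meet, it
gives $\Delta\le C(\de\ell_2+e)$, which implies (\ref{eq:imp}). Otherwise, let
$\ell_3$ be their gap at $x=1$. Since $h_1'>0$ and $M_2\le Ce$, their initial
difference is at most $(k_1E_2+o(1))\ell_3/X+Ce$. The lemma yields
\[
\Delta\le(k_1E+o(1))\frac{\ell_3}{X}+C(\de\ell_2+e),\qquad
\ell_3+\frac{\Delta}{E_1+C\de}\le(1+C\de)\ell_2+Ce .
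\]
Eliminating $\ell_3$ proves (\ref{eq:imp}).

By (\ref{eq:N2})--(\ref{eq:imp}), $N_2\le(q+o(1))N_2+C\rho$, where
\[
q=|k_0|E\,\frac{1+k_1E_1X}{1+X/(k_1E_2)}
\le\max\bigl\{|k_0|E,\ |k_0|k_1^2E^2\bigr\}<1 .
\]
Thus $N_2\le C\rho$, and (\ref{eq:goal}) follows from (\ref{eq:N12}).
\end{subproof}

We can now finish the proof of sufficiency. For $t>T_2:=T_1+1/\nu$ both sets
$\Omega_i$ fill the strip, and all fronts have strength $O(\eps)$. Take
$\theta=\eps/\de$, so that all shocks are weak and $e=\eps$. Write
$[v_i]=v_i(x,t+\ell_0)-v_i(x,t)$. We want to show that
\begin{equation}\label{eq:lip}
|[v_i]|\le C(\ell_0+\eps),\qquad i=1,2,
\end{equation}
and may assume $0<\ell_0\le\de$. The lower bound for $[v_1]$ is (\ref{eq:low}).
For $[v_2]$, let $t>T_2+T_0$, continue two 2-paths backward, and put
$N=\sup D_-$. Lemma~\ref{lem:two}(b), Claim~\ref{cl:2} with $H=\bar\ell$, and
Claim~\ref{cl:3} give
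\[
N\le(|k_0|E+o(1))(\ell_0+N)+C\eps ,
\]
which is the lower bound. Since $M_1,M_2\le C\eps$, the upper bound holds for
$v_1$ on $x=0$ and for $v_2$ on $x=1$. By (\ref{eq:2}), the estimate
(\ref{eq:lip}) then holds for both components on both ends.
Lemma~\ref{lem:two}(a), with (\ref{eq:fan}) if the paths meet, carries the
upper bound to all $x$ for $t>T_*:=T_2+2T_0$.

Letting $\eps\to0$, we see that $\pd_tu$ is bounded for $t>T_*$. Hence so is
$\pd_xf(u)=g-\pd_tu$. As $Df(0)$ is invertible, $u$ is Lipschitz continuous.

\emph{Necessity.} Suppose that neither end inverts any sufficiently small shock.
Let $\si<0$ be small. Since $k_0k_1\ne1$, the implicit function theorem gives a
small $w$ such that the 2-shock of strength $\si$ with right state $(h_1(w),w)$
has a left state satisfying the condition at $x=0$. Take this single jump as
the initial function. At each reflection the outgoing wave is again a shock,
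and by Lemma~\ref{lem:ex} the states remain small. So the solution consists of
one shock that travels back and forth for all time. It is not eventually
continuous.
\end{proof}

\section{Examples}

\subsection{Gas in a tube}

Consider the isentropic Euler equations with friction,
\[
\pd_t\varrho+\pd_x(\varrho V)=0,\qquad
\pd_t(\varrho V)+\pd_x(\varrho V^2+P(\varrho))=-\al\varrho V,
\]
near a state of rest with density $\varrho_0$. Assume that $\al\ge0$, $P'>0$,
and $2P'+\varrho P''>0$. Shallow water is the case of quadratic $P$. The first
equation is linear in the conserved variables, so the first component of
$D^2f(r_1,r_1)=r_1+\kappa_1r_2$ vanishes. The first components of $r_1$ and
$r_2$ are opposite. Hence $\kappa_1=1$, and likewise $\kappa_2=1$.

Impose the impedance conditions
\[
P-P(\varrho_0)=-Z_0V\ \text{ at }x=0,\qquad
P-P(\varrho_0)=Z_1V\ \text{ at }x=1,
\]
where $Z_0,Z_1\in(0,\infty]$ are not both infinite. The value $\infty$ stands
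for a rigid wall. With the sound speed $c=P'(\varrho_0)^{1/2}$ we have
\[
k_n=\frac{Z_n-\varrho_0c}{Z_n+\varrho_0c}\quad(n=0,1),\qquad E=\exp(\al/c).
\]
Corollary~\ref{cor:crit} takes the following form.

\begin{theorem}
Let $\al=0$ and $Z_0,Z_1\ne\varrho_0c$. All entropy solutions sufficiently close
to rest in $BV$ are eventually Lipschitz if and only if
$\min\{Z_0,Z_1\}<\varrho_0c$.
\end{theorem}

Thus one acoustically soft end removes all shocks in finite time, even if the
other end is closed. With friction and a wall at $x=1$, Theorem~\ref{thm:main}
applies whenever $-\exp(-2\al/c)<k_0<0$.

\subsection{Absorbing boundary conditions}\label{sec:abs}

Let $g=0$, $\kappa_1,\kappa_2>0$, and $h_0\equiv h_1\equiv0$. Every small
classical solution vanishes after one crossing of the interval. But $G_i>0$ for
all small shocks, so neither end inverts any of them. By the proof of
necessity, there are arbitrarily small entropy solutions that never become
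continuous.

Now replace $h_0$ by $h_0(y)=-Ky^3$. Since
$y^3-(y+\si)^3\ge|\si|^3/4$ for $\si<0$, conditions $(\io)$ and $(\io\io)$ hold
if $K>4c_1(0,0)$. By Theorem~\ref{thm:smooth} below, all small entropy
solutions then vanish identically after a fixed time. The same theorem shows
that smoothing fails if $K<c_1(0,0)$. All these problems have the same
linearization at $0$.

\subsection{Other fluxes}

For the flux
\[
f(u)=\bigl(-u_1+\tfrac12u_1^2+\tfrac12\kappa_2u_2^2,\ \
u_2+\tfrac12u_2^2+\tfrac12\kappa_1u_1^2\bigr)
\]
the numbers $\kappa_1,\kappa_2$ are arbitrary. Theorem~\ref{thm:main} needs only
one of them to be positive, because it removes the shocks of the other family
first. If both are negative, we are in the situation of \cite{BC}, where no
boundary conditions remove the shocks of all small solutions.

\section{A nonreflecting end}

If $k_0k_1\ne0$, jumps of derivatives are reflected at both ends, and one cannot
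expect more than Lipschitz continuity. We now let $h_1\equiv0$. Then weak
singularities are reflected at most once, as required in \cite{Kmit}, and
$(\io\io)$ reduces to $E|k_0|<1$. Put $\tau=\tau_1+\tau_2+1$.

\begin{theorem}\label{thm:smooth}
Let $h_1\equiv0$.
\begin{itemize}
\item {\rm Sufficiency.} Assume $(\io)$ and $E|k_0|<1$, and let $\de,T_*$ be as
in Theorem~\ref{thm:main}. For every $n\in\mathbb N$, every entropy solution
that is $\de$-small on $[0,T)$ is of class $C^n$ on $[0,1]\times[T_*+n\tau,T)$.
If $g=0$, it vanishes for $t\ge T_*+\tau$.
\item {\rm Necessity.} Let $g=0$ and $\kappa_2>0$. If all sufficiently small
entropy solutions are smoothing, then the end $x=0$ inverts some arbitrarily
small shocks with $v_1^+=0$.
\end{itemize}
In particular, if $g=0$, $\kappa_1,\kappa_2>0$, and $0<|k_0|<1$, then all small
entropy solutions are smoothing if and only if $k_0<0$.
\end{theorem}

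\begin{proof}
\emph{Sufficiency.} By Theorem~\ref{thm:main}, $v$ is a Lipschitz solution of
(\ref{eq:diag}) for $t\ge T_*$. If $g=0$, each $v_i$ is constant along the
$i$-characteristics. So $v_1$ vanishes after one crossing of the interval, and
$v_2$ after a second one.

In general we use the integrating factor of Lax \cite{Lax}. Put $s_i=1/\la_i$,
$F_i=s_i\ga_i$, $X_i=\pd_x+s_i(v)\pd_t$, and $q_i=\pd_tv_i$. Write $\pd_i$ for
$\pd/\pd v_i$. Then $X_iv_i=F_i$, and
\begin{equation}\label{eq:q}
X_iq_i=(\pd_iF_i-q_i\pd_is_i)q_i+(\pd_jF_i-q_i\pd_js_i)q_j,\qquad
q_j=\frac{X_iv_j-F_j}{s_i-s_j}.
\end{equation}
These identities hold along almost every $i$-characteristic even though $v$ is
only Lipschitz. Indeed, the characteristics $t=\omega(x,\xi)$, labelled by
their starting times $\xi$, define a bi-Lipschitz change of variables. In the
new variables $\pd_xv_i=F_i$ and $\pd_x\omega=s_i$. Differentiating in $\xi$
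shows that $\pd_\xi v_i$ and $\pd_\xi\omega$ are Lipschitz in $x$ for almost
every $\xi$. Their quotient is $q_i$, and the quotient rule gives (\ref{eq:q}).

Choose smooth functions $\phi_i(v)$ and $\chi_i(x,v)$ with
\[
\pd_j\phi_i=\frac{\pd_js_i}{s_i-s_j},\qquad
\pd_j\chi_i=\frac{\exp(\phi_i)\,\pd_jF_i}{s_i-s_j},
\]
and put $z_i=\exp(\phi_i)q_i-\chi_i$. In $X_iz_i$ the terms containing $X_iv_j$
cancel. Hence the bounded function $z_i$ solves an equation
\begin{equation}\label{eq:ric}
X_iz_i=\Phi_i(x,v,z_i)
\end{equation}
with a smooth $\Phi_i$.

Suppose that $v\in W^{n,\infty}$ for $t\ge T_*+(n-1)\tau$, where $n\ge1$. Then
the changes of variables above, and their inverses, are of class
$W^{n,\infty}$. On $x=1$ we have $q_1=0$, so $z_1=-\chi_1\in W^{n,\infty}$
there. By (\ref{eq:ric}), $z_1\in W^{n,\infty}$ after one crossing. Then $q_1$
and $\pd_xv_1=F_1-s_1q_1$ belong to $W^{n,\infty}$, that is,
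$v_1\in W^{n+1,\infty}$. On $x=0$ we now have $q_2=h_0'(v_1)q_1\in W^{n,\infty}$.
The same argument gives $v_2\in W^{n+1,\infty}$ after a second crossing. By
induction, $v\in W^{n+1,\infty}\subset C^n$ for $t\ge T_*+n\tau$.

\emph{Necessity.} Since $h_1\equiv0$ and $G_2>0$, the end $x=1$ reflects every
small 2-shock into a 1-shock with $v_1^+=0$. If the end $x=0$ inverts none of
these, the single-shock solutions constructed in the proof of
Theorem~\ref{thm:main} keep their shock for all time.
\end{proof}

\end{document}
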